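\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Comm}{Comm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\setenumerate{label=(\roman*),noitemsep}

\title[Commensurability in Polynomial Time]{Commensurability of Hyperbolic Manifolds\\ in Polynomial Time}
\author{Claude}
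\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Delaunay decompositions of a cusped hyperbolic manifold are the cones of its secondary fan.
The established method for deciding commensurability searches this fan, which can be exponentially large, and for closed manifolds one resorts to enumerating finite covers.
We show that neither search is necessary.
From polyhedral decompositions of two hyperbolic manifolds of finite volume and fixed dimension $d\geq3$, closed or cusped, all their minimal common covers of degree at most $k$ can be listed in time polynomial in $k$ and the size of the input.
The algorithm uses only numerical approximations, and Mostow rigidity makes its answer exact.
For such input, commensurability and arithmeticity of $3$-manifolds are therefore decidable in polynomial time, as is commensurability of non-arithmetic manifolds of higher dimension.
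We also decide commensurability in polynomial time for punctured Riemann surfaces given by Delaunay triangulations with rational $\lambda$-lengths.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
This article is about deciding efficiently whether two hyperbolic manifolds have a common finite cover.
The question belongs to hyperbolic geometry, but the usual way of answering it is a search through a polyhedral fan.

Epstein and Penner \cite{EP,Penner} obtain an ideal cell decomposition of a cusped hyperbolic manifold from any choice of horospheres at the cusps.
Akiyoshi \cite{Akiyoshi} proved that only finitely many of these \emph{Delaunay decompositions} occur.
Joswig, L\"owe and Springborn \cite{JLS} showed that for a surface they are the cones of a polyhedral fan, the \emph{secondary fan}, and that this is the normal fan of a polyhedron.
They note that the construction works in any dimension.
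Their motivation is the complexity of algorithms, and they ask how large the fan can be.

A basic problem which calls for the whole fan is \emph{commensurability}, the existence of a common finite cover.
Goodman, Heard and Hodgson \cite{GHH} showed that two non-arithmetic cusped manifolds are commensurable if and only if they have Delaunay decompositions which lift to isometric tilings.
Their algorithm looks for this pair among the Delaunay decompositions.
It has classified large censuses, but it comes with no polynomial bound, and it needs a cusp.
For closed manifolds they describe the alternative of enumerating all covers up to a degree $k$ proportional to the volume.
This means searching for representations in the symmetric group on $k$ letters, with $k$ near $50$ already for volume $2$.
The invariant trace field and quaternion algebra \cite{CGHN,MR} settle the question for arithmetic $3$-manifolds, but they are not complete invariants in general.

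Our first observation is that a common cover of degree $k$ is determined by boundedly many loops whose length is logarithmic in $k$ and the volume (Proposition~\ref{prop:rigid}).
This leaves polynomially many candidates.
Our main result (Theorem~\ref{thm:main}) is that in each fixed dimension $d\geq 3$ all minimal common covers of degree at most $k$ can be listed in time polynomial in $k$ and the size of the input.
The input may be any decomposition into convex polytopes, such as a geodesic triangulation, a Delaunay decomposition or a Dirichlet domain.
It follows that commensurability, arithmeticity and the existence of a covering map are decidable in polynomial time for all hyperbolic $3$-manifolds of finite volume given in this way.
In every dimension $d\geq3$ the commensurator of a non-arithmetic manifold is computable in polynomial time (Theorem~\ref{thm:comm}).

Two difficulties shape the proof.
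First, the coordinates of the input are algebraic numbers whose degree we cannot bound by a polynomial, so we must do without exact arithmetic.
We show that a cover which closes up to polynomially many digits yields an isomorphism of groups, and then Mostow rigidity supplies an exact cover.
Second, a $3$-manifold can have exponentially short geodesics.
Our algorithm stays out of the deep parts of their tubes.
The price is a group presentation with exponentially long relators, and we prove that these hold without ever writing them down.

Surfaces are not rigid, and their thin parts cannot be avoided.
Here we compute exactly, and the secondary fan returns in a different role.
Any two of its triangulations have an overlay of quadratic size (Lemma~\ref{lem:cross}).
Applied to a common cover, this gives a polynomial time commensurability test for punctured Riemann surfaces (Theorem~\ref{thm:surfaces}).

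Several ingredients are borrowed.
Our test is a geometric form of Todd--Coxeter coset enumeration \cite{TC}.
Tiling a ball and recognizing group elements from approximate matrices is done as in the work of Hodgson and Weeks \cite{HW}.
The estimates for arithmetic lattices follow a familiar pattern, cf.\ \cite{Borel,CF,BGLS}.

Section~\ref{sec:classical} reviews commensurability and its relation to the secondary fan.
Section~\ref{sec:tilings} describes the input and explains how to move around in the universal cover.
The candidates are constructed in Section~\ref{sec:cand} and tested in Section~\ref{sec:covers}, which contains the main theorem.
Section~\ref{sec:deciding} draws the consequences, and Section~\ref{sec:surfaces} treats surfaces.
In Section~\ref{sec:concluding} we say what is not covered and pose some questions.

\section{The Classical Approach to Commensurability}\label{sec:classical}
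\noindent
Fix $d\geq2$.
We use the hyperboloid model $\HH^d\subset\R^{d+1}$ with base point $o=(1,0,\dots,0)$ and full isometry group $G=\mathrm{O}^+(d,1)$.
The open ball of radius $r$ around $y$ is $B(y,r)$.
The Euclidean operator norm satisfies
\begin{equation}\label{eq:norm}
 \|g\| \ = \ \|g^{-1}\| \ = \ e^{\dist(o,go)}\enspace,\qquad
 \dist(o,go) \ \leq \ \|g-I\| \ = \ \|g^{-1}-I\|
\end{equation}
for $g\in G$.
A \emph{hyperbolic manifold} is a quotient $M=\Gamma\backslash\HH^d$ by a torsion-free lattice $\Gamma<G$.
It may be closed or cusped, and it need not be orientable.

\begin{definition}
Let $\Gamma_1,\Gamma_2<G$ be lattices.
An element $g\in G$ is a \emph{correspondence} from $\Gamma_1$ to $\Gamma_2$ if
\[ H(g) \ = \ \Gamma_1\cap g^{-1}\Gamma_2\,g \]
has finite index in both $\Gamma_1$ and $g^{-1}\Gamma_2g$.
The larger of the two indices is the \emph{degree} of $g$.
The lattices, or their quotients $M_1$ and $M_2$, are \emph{commensurable} if a correspondence exists.
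\end{definition}

The degree depends only on the double coset $\Gamma_2g\Gamma_1$.
The manifold $H(g)\backslash\HH^d$ covers $M_1$ and $M_2$, and every connected common finite cover factors through one of this form.
So we refer to the double cosets of correspondences as the \emph{minimal common covers}.
The correspondences from $\Gamma$ to itself form its \emph{commensurator} $\Comm(\Gamma)$.

We rely on three classical theorems.
\begin{enumerate}
\item (Mostow and Prasad \cite{Mostow,Prasad}) For $d\geq3$, every isomorphism between lattices in $G$ is conjugation by an element of $G$.
\item (Kazhdan and Margulis \cite{KM}) The covolumes of lattices in $G$ are bounded below by a constant $v_d>0$.
\item (Margulis \cite{Margulis}) A lattice has finite index in its commensurator if and only if it is not arithmetic.
\end{enumerate}
The following consequence is well known, cf.\ \cite[\S1]{GHH}.

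\begin{lemma}\label{lem:margulis}
If $\Gamma_1$ and $\Gamma_2$ have covolume at most $V$ and are not both arithmetic, then every correspondence between them has degree at most $V/v_d$.
\end{lemma}

\begin{proof}
If $g$ is a correspondence, then neither lattice is arithmetic.
Both $\Gamma_1$ and $g^{-1}\Gamma_2g$ have index at most $V/v_d$ in the lattice $\Comm(\Gamma_1)$.
\end{proof}

For a cusped non-arithmetic manifold, some choice of horospheres is invariant under $\Comm(\Gamma)$.
The commensurator is the symmetry group of the associated Delaunay tiling \cite[\S2]{GHH}.
The trouble is to find the right cone of the secondary fan, since there may be many.

\begin{example}
Double a regular ideal $n$-gon along its sides to obtain a sphere with $n$ punctures.
For equal weights the Delaunay decomposition consists of the two polygons.
Small changes of the weights amount to arbitrary small heights at the vertices of a convex $n$-gon.
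So every triangulation of the polygon occurs, and the number of maximal cones is at least the Catalan number $\frac{1}{n-1}\binom{2n-4}{n-2}$.
\end{example}

\section{Hyperbolic Manifolds and Their Tilings}\label{sec:tilings}
\noindent
Throughout, $C$ denotes a positive constant which depends only on $d$ and may change from one occurrence to the next.
Let $\Gamma$ be a torsion-free lattice.
We measure how thin the manifold is at $y\in\HH^d$ by the \emph{multiplicity}
\[ \mu(y) \ = \ \#\{\,\gamma\in\Gamma \mid \dist(y,\gamma y)\leq1\,\}\enspace. \]

Fix $\varepsilon\in(0,1)$ such that $2\varepsilon$ is less than the Margulis constant.
A point is \emph{thick} if every nontrivial element of $\Gamma$ moves it by at least $\varepsilon$.
By the Margulis lemma \cite[Ch.~D]{BP}, each component $U$ of the remaining \emph{thin part} has an elementary stabilizer $\Gamma_U$.
This group is either cyclic with an invariant axis, or the stabilizer of a parabolic fixed point, and $U$ consists of the points moved less than $\varepsilon$ by some nontrivial element of $\Gamma_U$.
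The same holds with $2\varepsilon$ in place of $\varepsilon$.
In particular, some point is moved at least $2\varepsilon$ by every nontrivial element.

\begin{lemma}\label{lem:mult}
Let $y,y'\in\HH^d$ and $\rho=\dist(y,y')$.
\begin{enumerate}
\item At most $Ce^{(d-1)r}\mu(y)$ elements of $\Gamma$ move $y$ by at most $r$.
\item We have $\mu(y')\leq Ce^{2(d-1)\rho}\mu(y)$, and $\mu\leq C$ at thick points.
\item Every nontrivial element moves $y$ by at least $1/\mu(y)$.
\item There is a thick point within distance $\log\mu(y)+C$ of $y$.
\item If $d\geq3$ and $y,y'$ are thick, then they are joined by a path of thick points inside $B(y,C\rho+C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ball of radius $\frac12$ contains at most $\mu(y)$ points of $\Gamma y$, and $Ce^{(d-1)r}$ such balls cover a ball of radius $r$.
This proves (i), and the first part of (ii) is the case $r=1+2\rho$.
The orbit of a thick point is $\varepsilon$-separated, which gives the second part.
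If $\gamma\neq1$ violated (iii), then the $\mu(y)+1$ distinct elements $1,\gamma,\dots,\gamma^{\mu(y)}$ would all move $y$ by at most $1$.

Now let $U$ be a thin component.
Suppose $\gamma\in\Gamma_U$ translates an axis by $\ell>0$ and has rotational part $Q$.
At the point $z$ with distance $r$ from the axis in the unit normal direction $\nu$ we have
\[ \cosh\dist(z,\gamma z)-1 \ = \ (\cosh\ell-1)\cosh^2r+(1-\langle\nu,Q\nu\rangle)\sinh^2r\enspace. \]
Pushing $z$ a distance $t$ straight away from the axis multiplies this by at least $\cosh^2t$.
In the parabolic case, pushing $z$ away from the fixed point multiplies the left hand side by $e^{2t}$.
So the minimal displacement under $\Gamma_U\setminus\{1\}$ increases strictly.
By (iii) it reaches $\varepsilon$ for some $t\leq\log\mu(z)+C$, at a point of $\partial U$, which is thick.
This proves (iv).

Away from the axis the exit point depends continuously on $z$.
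For $d\geq3$ the segment $[y,y']$ can be perturbed to miss the axes of the thin components.
Pushing it out of the thin part proves (v), because $\log\mu\leq C\rho+C$ along it by (ii).
\end{proof}

\begin{definition}\label{def:input}
A \emph{polyhedral description} of $\Gamma\backslash\HH^d$ consists of finitely many $d$-dimensional convex polytopes $\sigma_j\subset\HH^d$, whose vertices are points of $\HH^d$ or parabolic fixed points.
Their translates $\gamma\sigma_j$, the \emph{tiles}, must form a locally finite face-to-face tiling, with one $\sigma_j$ in each orbit.
For each facet of each $\sigma_j$ we are given the tile $s\sigma_{j'}$ on its other side, and we call $s\in\Gamma$ a \emph{pairing}.
The description has \emph{size} $(N,L)$ if the $\sigma_j$ have at most $N$ vertices and facets in total, and if all finite vertices and all points $so$ lie within distance $L\geq1$ of $o$.
\end{definition}

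Our algorithms run on a Turing machine which can read the binary digits of the pairings and of the vertices, the latter in the Klein model.
Thus $L$ is essentially the number of digits in front of the binary point.
No lower bound on the injectivity radius or on the fatness of the tiles is assumed.
Since simplices have bounded volume, the volume of the manifold is at most $CN^{d+1}$.

Let $k$ be the bound on the degree of the covers we look for, and put $\Lambda=N+L+k$.
We call a quantity \emph{logarithmic} if it is at most $C\log\Lambda$, \emph{polynomial} if it is at most $\Lambda^C$, and \emph{moderate} if it is at most $\exp(\Lambda^C)$.
A matrix is moderate if its norm is.
A product of polynomially many pairings is moderate, and $p$ digits of it can be computed in time polynomial in $\Lambda$ and $p$.
All elements of $\Gamma$ which we compute are stored as such products.

We first translate the $\sigma_j$ so that they are adjacent along a spanning tree of the dual graph of the quotient.
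This replaces $L$ by at most $(2N+1)L$.
Now the pairings generate $\Gamma$.
Since the dual complex of the tiling is simply connected, defining relations come from the tree, from opposite facets, and from the cycles of tiles around the faces of codimension two.
These faces have trivial stabilizers, so the cycles have length at most $N^2$.

The closed ball of radius $L$ around $o$ contains a thick point, for otherwise all pairings would preserve one thin component.
Hence $\mu(o)$ is moderate.
By Lemma~\ref{lem:mult}(iii), we can therefore decide in polynomial time whether two stored elements of $\Gamma$ are equal.

We call the segments and rays from $o$ to the vertices of $\sigma_j$ its \emph{spokes}.

\begin{lemma}\label{lem:count}
Every point of $\sigma_j$ is within distance $d$ of a spoke, and every point $z$ of a spoke satisfies $\dist(o,z)\leq CNL+\log\mu(z)$.
A ball $B(y,r)$ meets at most $(\Lambda\,\mu(y)\,e^{r})^C$ tiles.
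\end{lemma}

\begin{proof}
Every point of a hyperbolic triangle is within distance $1$ of the union of any two sides.
Each point of $\sigma_j$ lies in a simplex spanned by at most $d+1$ vertices, so the first claim follows by induction on the number of these vertices.

The second claim is clear for a finite vertex.
Let $v$ be an ideal vertex of $\sigma_j$.
The tiles with vertex $v$ tile a small horosphere, so they form an infinite family connected through facets.
Among $N+1$ of them, reached from $\sigma_j$ in at most $N$ steps, two are related by a nontrivial element fixing $v$.
This is a product of at most $2N$ pairings.
By Bieberbach's theorem a bounded power $\gamma$ of it is a nontrivial parabolic translation, and $\dist(o,\gamma o)\leq CNL$.
At distance $t$ from $o$ along the spoke, $\gamma$ has displacement at most $e^{CNL-t}$.
Now apply Lemma~\ref{lem:mult}(iii).

If $\gamma\sigma_j$ meets $B(y,r)$, then $\gamma z\in B(y,r+d+1)$ for some point $z$ on a spoke at integer distance from $o$.
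We have $\mu(z)\leq Ce^{Cr}\mu(y)$, so there are at most $CN(NL+r+\log\mu(y))$ choices for $z$.
For each of them Lemma~\ref{lem:mult}(i) leaves at most $Ce^{Cr}\mu(y)$ choices for $\gamma$.
\end{proof}

To \emph{explore} a ball $B(y,r)$ with $r\geq3$, we start at a tile known to meet it and run a breadth-first search across facets.
We use an approximate test which accepts all tiles meeting $B(y,r)$ and rejects all tiles missing $B(y,r+1)$.
In the Klein model this is a convex feasibility problem in fixed dimension.
It can be solved in polynomial time if $\dist(o,y)$ is polynomial.
The search finds every tile meeting $B(y,r)$, since these tiles are connected through facets.

The exploration \emph{fails} if the number of tiles exceeds a preset polynomial \emph{cap}.
By Lemma~\ref{lem:count}, for any polynomial bound on $\mu(y)$ and logarithmic bound on $r$ there is a cap for which it succeeds.
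Conversely, if it succeeds then $\mu(y)$ is at most the cap.

A point $y$ is \emph{located} if we know a tile meeting $B(y,2)$.
Exploration has two uses.
We can \emph{follow} a path of polynomial length on which $\mu$ is polynomial, that is, locate its end point from its initial point in steps of length one.
And for located points $y,y'$ of polynomial multiplicity and logarithmic $r$, we can produce a polynomial list containing all $\gamma$ with $\dist(y,\gamma y')\leq r$.
Indeed, such a $\gamma$ carries a tile containing $y'$ to a tile meeting $B(y,r+1)$.

\begin{lemma}\label{lem:net}
Let $c=d+2$.
In polynomial time we can find a finite set $P$ of located points of polynomial multiplicity, containing a thick point $x$, such that every thick point is within distance $c$ of $\Gamma P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, each thick point of $\sigma_j$ is within $d+1$ of a point $q$ on a spoke whose distance from $o$ is an integer at most $CNL$.
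Go through all points $q$ of this kind.
Keep $q$ if $\sigma_j$ passes the approximate test for $B(q,c)$ and the exploration of $B(q,3c+3)$ succeeds.
We choose the cap so that it succeeds whenever $q$ is within $c$ of a thick point.
Some point in one of the balls $B(q,c)$ has minimal displacement at least $2\varepsilon$.
So a search over grids of constant mesh in these balls finds a point $x$ which is certified to be thick.
\end{proof}

We now conjugate $\Gamma$ by a moderate matrix so that \emph{the thick point $x$ is $o$}.

A word in elements of $\Gamma$ is \emph{tame} if its length and the values of all its prefixes are moderate.
Tame words may be exponentially long.
They occur in our proofs but are never computed.

\begin{proposition}\label{prop:gens}
Let $d\geq3$.
In polynomial time we can find a generating set $S=S^{-1}$ of $\Gamma$, and modify $P$ while keeping the properties in Lemma~\ref{lem:net}, so that the following hold.
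\begin{enumerate}
\item For each $q\in P$ and $s\in S$ we know paths from $o$ to $q$ and from $o$ to $so$, of polynomial length, on which $\mu$ is polynomial.
\item Every moderate element of $\Gamma$ is represented by a tame word in $S$.
\item There is a presentation of $\Gamma$ with generators $S$ and tame relators.
\end{enumerate}
In \textup{(ii)} the exponent implicit in ``tame'' depends only on $d$ and on the exponent implicit in ``moderate''.
\end{proposition}

\begin{proof}
Form a $\Gamma$-invariant graph with a vertex at $\gamma q$ for each $(\gamma,q)\in\Gamma\times P$.
Join all pairs at distance at most $2c+1$, and no pair at distance more than $2c+2$.
The explorations in Lemma~\ref{lem:net} yield its quotient graph, which has polynomial size.
Every path of thick points is shadowed, within distance $c+1$, by an edge path.
By Lemma~\ref{lem:mult}(v), the component of $o$ thus contains all vertices within $c$ of a thick point, and it is $\Gamma$-invariant.

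Lift a spanning tree of the quotient of this component to a tree containing $o$, and replace $P$ by its vertices.
Let $S$ consist of all $s$ for which some $q\in P$ is adjacent to $sq'$ with $q'\in P$.
Paths in the tree, such an edge, and paths in the translated tree give (i).

Let $\gamma$ be moderate.
By Lemma~\ref{lem:mult}(v) there is an edge path from $o$ to $\gamma o$ which stays within polynomial distance of $o$.
If its vertices are $\gamma_lq_l$, then it spells a word in $S$ with the moderate prefixes $\gamma_l$.
After deleting loops these prefixes are distinct, and Lemma~\ref{lem:mult}(i) bounds their number.
This proves (ii), and it shows that $S$ generates $\Gamma$.

For (iii), choose a tame word $w_a$ for each pairing $a$.
Each $s\in S$ is stored as a word $v_s$ of polynomial length in the pairings.
By Tietze transformations, $\Gamma$ is presented by the words obtained from the relators in the pairings, and from the words $s^{-1}v_s$, by substituting $w_a$ for $a$.
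These are tame.
\end{proof}

\section{Candidates}\label{sec:cand}
\noindent
Let $M_1$ and $M_2$ have polyhedral descriptions of size $(N,L)$, prepared as in Section~\ref{sec:tilings}.
So $o$ is thick for both $\Gamma_1$ and $\Gamma_2$.
We write $\mu_i$, $P_i$ and $S_i$ for the objects belonging to $\Gamma_i$.

\begin{lemma}\label{lem:transfer}
A correspondence $g$ of degree at most $k$ satisfies $\mu_2(gy)\leq Ck\mu_1(y)$ and $\mu_1(y)\leq Ck\mu_2(gy)$ for all $y$.
\end{lemma}

\begin{proof}
The elements of $g^{-1}\Gamma_2g$ which move $y$ by at most $1$ lie in at most $k$ cosets of $H(g)$.
Two in the same coset differ by an element of $\Gamma_1$ which moves $y$ by at most $2$.
Apply Lemma~\ref{lem:mult}(i).
The second inequality is symmetric.
\end{proof}

The next statement is the reason why there are few candidates.
It also shows that they can be computed stably.

\begin{proposition}\label{prop:rigid}
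Every subgroup $H<\Gamma_1$ of index at most $k^2$ contains elements $a_0,\dots,a_{d+1}$ such that $\dist(o,a_jo)$ is logarithmic and every real $(d+1)\times(d+1)$ matrix $Y$ satisfies
\begin{equation}\label{eq:rigid}
 \min_{t\in\R}\|Y-tI\| \ \leq \ C\max_j\|Ya_j-a_jY\|\enspace.
\end{equation}
\end{proposition}

\begin{proof}
Fix unit tangent vectors $\xi_0,\dots,\xi_{d+1}\in\R^d$ at $o$ such that any $d+1$ of the light-like vectors $(1,\xi_j)$ are linearly independent.
We claim that there are $\theta,\rho>0$, depending only on $d$, such that \eqref{eq:rigid} holds for any $a_j\in G$ for which $\dist(o,a_jo)\geq\rho$ and the direction of $a_jo$ is within angle $\theta$ of $\xi_j$.

Otherwise there is a sequence of counterexamples with $\theta\to0$ and $\rho\to\infty$, in which $Y$ has trace zero and norm one and the commutators tend to zero.
Pass to a subsequence along which $Y$ and all $a_j/\|a_j\|$ converge.
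By the Cartan decomposition, the limit of $a_j/\|a_j\|$ has rank one and image $\R(1,\xi_j)$.
The limit of $Y$ commutes with it, so it has all the $(1,\xi_j)$ as eigenvectors.
Hence it is scalar, which is impossible for a matrix of trace zero and norm one.

It remains to find such elements in $H$.
Fix $j$ and $r\geq1$.
Let $K$ be the part of $B(o,r)$ within angle $\theta/2$ of $\xi_j$.
Its volume is at least $e^{(d-1)r}/C$.
For $z\in K$ let $ho$ be a point of $Ho$ nearest to $z$, so that $\dist(o,ho)\leq2r$.
If the direction of $ho$ is not within $\theta$ of $\xi_j$, then $z$ and $ho$ subtend an angle of at least $\theta/2$ at $o$.
The law of cosines then gives
\[ \dist(o,z) \ \geq \ \dist(z,ho) \ \geq \ \dist(o,z)+\dist(o,ho)-C\enspace. \]
So either some $h$ obtained in this way can serve as $a_j$, or all of them satisfy $\dist(o,ho)\leq\max(\rho,C)$.
In the second case, since $o$ is thick, $K$ is covered by boundedly many Dirichlet domains of $H$.
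Each has volume at most $Ck^2N^{d+1}$.
This is impossible for a suitable logarithmic $r$.
\end{proof}

\begin{corollary}\label{cor:gap}
Distinct correspondences $g,g'$ of degree at most $k$ satisfy $\|g^{-1}g'-I\|\geq\Lambda^{-C}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:rigid} to $H(g)\cap H(g')$, and put $u=g^{-1}g'$.
The elements $b_j=ga_jg^{-1}$ and $b_j'=g'a_jg'^{-1}$ lie in $\Gamma_2$, and
\[ g^{-1}\,b_j^{-1}b_j'\,g \ = \ a_j^{-1}u\,a_j\,u^{-1}\enspace. \]
Both $\|a_j\|$ and $\mu_2(go)$ are polynomial.
If $\|u-I\|$ is smaller than a suitable inverse polynomial, then $b_j^{-1}b_j'$ moves $go$ by less than $1/\mu_2(go)$, so it is trivial.
Then $u$ commutes with all $a_j$, and \eqref{eq:rigid} gives $u=I$.
\end{proof}

\begin{proposition}\label{prop:cand}
There is a logarithmic $r$ for which we can compute, in polynomial time, a list of tuples $(q;a_0,\dots,a_{d+1};b_0,\dots,b_{d+1})$ with $q\in P_2$, $a_j\in\Gamma_1$ and $b_j\in\Gamma_2$, with the following property.
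For every minimal common cover of degree at most $k$ there are a representative $g$ and a tuple on the list such that $\dist(go,q)\leq r$, and the solutions of the linear system
\begin{equation}\label{eq:system}
 Xa_j \ = \ b_jX \qquad (j=0,\dots,d+1)
\end{equation}
are exactly the multiples of $g$.
From this tuple one can compute $\tilde g\in G$ with $\|g^{-1}\tilde g-I\|\leq2^{-p}$ in time polynomial in $\Lambda$ and $p$.
\end{proposition}

\begin{proof}
Let $g$ have degree at most $k$.
By Lemmas~\ref{lem:transfer} and~\ref{lem:mult}(iv), the point $go$ is within $\log k+C$ of a thick point for $\Gamma_2$.
After multiplying $g$ on the left by an element of $\Gamma_2$, it is within $r=\log k+C$ of some $q\in P_2$.
In particular, $g$ is moderate.
Choose $a_j\in H(g)$ by Proposition~\ref{prop:rigid} and let $b_j=ga_jg^{-1}$.
Then $a_j$ moves $o$, and $b_j$ moves $q$, by a logarithmic distance.
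Exploration gives polynomial lists containing all such elements, and we take all tuples formed from these lists.

Writing $X=gY$ turns \eqref{eq:system} into $Ya_j=a_jY$.
So \eqref{eq:rigid} identifies the solutions.
It also shows that the distance of any $X$ from $\R g$ is at most a moderate multiple of $\max_j\|Xa_j-b_jX\|$.
Since $g_{00}\geq1$, the same bound holds for $\|X\|$ if $X_{00}=0$.
Therefore the least squares problem for \eqref{eq:system} under the constraint $X_{00}=1$ loses only polynomially many digits, and its solution is $g/g_{00}$.
Lorentzian Gram--Schmidt orthonormalization of the computed solution again loses polynomially many digits, and it produces $\tilde g\in G$.
\end{proof}

We apply this computation to every tuple on the list, and call the results the \emph{candidates}.
A tuple is discarded if the computation violates the bounds in the proof, or if $\dist(\tilde go,q)>r+1$.
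So all candidates are moderate, with a bound independent of $p$.

\section{Common Covers}\label{sec:covers}
\noindent
In this section $d\geq3$.
To test a candidate $\tilde g$ we try to enumerate the cosets $\Gamma_2\tilde g\gamma$ with $\gamma\in\Gamma_1$, treating very close cosets as equal.
The test has two thresholds $0<\kappa<\eta<1$.
We choose the parameters in the following order.
\begin{enumerate}
\item The caps suffice for following the images, under a correspondence of degree at most $k$ or its inverse, of the paths used below. They are polynomial by Lemma~\ref{lem:transfer}.
\item The inverse polynomial $\eta$ is less than the reciprocal of every cap, and less than a quarter of the gap in Corollary~\ref{cor:gap}, for either order of $\Gamma_1,\Gamma_2$.
\item The number $\log(1/\kappa)$ is a polynomial, large enough for Proposition~\ref{prop:sound}.
\item The precision $p$ of the candidates is a polynomial, large enough for Proposition~\ref{prop:complete}.
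\end{enumerate}
None of the moderate bounds below depends on $\kappa$ or $p$.

The \emph{enumeration} maintains a list of \emph{states} $f_i=\tilde g\gamma_i$ with $\gamma_i\in\Gamma_1$, for which $f_io$ is located in the tiling of $\Gamma_2$.
It starts with $f_1=\tilde g$, located by exploring around $q$.
For each state $f_i$ and each $s\in S_1$, it follows the image under $f_i$ of the path from $o$ to $so$.
Then it inspects the numbers
\begin{equation}\label{eq:compare}
 \|(f_is)^{-1}\delta f_j-I\| \qquad\text{for $\delta\in\Gamma_2$ and all states $f_j$}\enspace.
\end{equation}
By \eqref{eq:norm} only those $\delta$ with $\dist(f_iso,\delta f_jo)\leq1$ matter, and these can be listed.

If one of the numbers is at most $\kappa$, we record $i\cdot s=j$ and $\delta(i,s)=\delta$.
If all are at least $\eta$, we add a new state $f_j=f_is$ and record $i\cdot s=j$ and $\delta(i,s)=1$.
These inequalities are certified numerically, with enough digits to succeed whenever they hold with a factor $2$ to spare.
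If neither is certified, if an exploration fails, or if there are more than $k$ states, then $\tilde g$ is rejected.

The enumeration takes polynomial time, and all states are moderate.
If it finishes, the states are separated:
\begin{equation}\label{eq:sep}
 \|f_i^{-1}\delta f_j-I\|<\eta \ \text{ with }\delta\in\Gamma_2 \quad\Longrightarrow\quad i=j \ \text{ and } \ \delta=1\enspace.
\end{equation}
For $i\neq j$ this holds by construction and \eqref{eq:norm}.
For $i=j$ it follows from Lemma~\ref{lem:mult}(iii), as $\mu_2(f_io)$ is at most the cap.

We run a second enumeration for $\tilde g^{-1}$, with the roles of $\Gamma_1$ and $\Gamma_2$ exchanged.
To locate $\tilde g^{-1}o$, take the segment from $\tilde go$ to $q$ and then the known path from $q$ to $o$, and follow the image under $\tilde g^{-1}$.
The candidate is \emph{accepted} if both enumerations finish.

\begin{proposition}\label{prop:complete}
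If $\tilde g$ approximates a correspondence $g$ of degree at most $k$ as in Proposition~\ref{prop:cand}, then it is accepted.
\end{proposition}

\begin{proof}
All matrices involved are moderate.
So, for large $p$, replacing $\tilde g$ by $g$ moves the paths by less than $1$, and it changes the inspected numbers \eqref{eq:compare} by less than $\kappa/2$.
In particular, no exploration fails.
The elements $g\gamma_is$ and $\delta g\gamma_j$ are correspondences of degree at most $k$.
If they are equal, then \eqref{eq:compare} is less than $\kappa/2$.
Otherwise it exceeds $2\eta$ by Corollary~\ref{cor:gap}.
Hence the states represent distinct cosets $\Gamma_2g\gamma$, of which there are $[\Gamma_1:H(g)]\leq k$.
The same argument applies to the second enumeration.
\end{proof}

\begin{proposition}\label{prop:sound}
If $\tilde g$ is accepted, then there is a correspondence $g$ of degree at most $k$ for which $\|\tilde g^{-1}g-I\|$ is at most a moderate multiple of $\kappa$.
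\end{proposition}

\begin{proof}
Call a matrix \emph{negligible} if its norm is at most a moderate multiple of $\kappa$.
Only boundedly many moderate bounds occur below, so we may choose $\kappa$ to make all these matrices smaller than $\eta/C$ for any given $C$.

Extend the recorded table to words in $S_1$ by the rules $i\cdot(ww')=(i\cdot w)\cdot w'$ and $\delta(i,ww')=\delta(i,w)\,\delta(i\cdot w,w')$.
Each entry of the table says that $\delta(i,s)f_{i\cdot s}=f_i\,s\,E$ with $\|E-I\|\leq\kappa$.
For a word $w=s_1\cdots s_m$ with prefixes $w_l=s_1\cdots s_l$ we obtain
\begin{equation}\label{eq:telescope}
 \delta(i,w)\,f_{i\cdot w} \ = \ f_i\,s_1E_1\cdots s_mE_m \ = \ f_i\,u\,w\enspace,\qquad
 u \ = \ \prod_{l=1}^m w_lE_lw_l^{-1}\enspace.
\end{equation}
If all $\|w_l\|\leq B$, then $\|u-I\|\leq(1+B^2\kappa)^m-1$.
So $u-I$ is negligible if $w$ is tame, even though $m$ may be exponentially large.

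Let $w$ be a tame word representing the identity.
Then \eqref{eq:telescope} and \eqref{eq:sep} give $i\cdot w=i$ and $\delta(i,w)=1$ for all $i$.
This applies to the words $ss^{-1}$ and to the relators of Proposition~\ref{prop:gens}(iii).
Hence the table defines an action of $\Gamma_1$ on the states, and $\delta(i,\gamma)$ is well defined for $\gamma\in\Gamma_1$.
The stabilizer $H_1$ of the first state has index at most $k$, and
\[ \varphi\colon H_1\longrightarrow\Gamma_2\enspace,\qquad \varphi(h) \ = \ \delta(1,h)\enspace, \]
is a homomorphism.
By Proposition~\ref{prop:gens}(ii), every moderate $h\in H_1$ satisfies
\begin{equation}\label{eq:almost}
 \varphi(h) \ = \ \tilde g\,u\,h\,\tilde g^{-1} \qquad\text{with $u-I$ negligible}\enspace.
\end{equation}
In the same way the second enumeration, with states $f_j'$ and labels $\delta'$, gives $H_2<\Gamma_2$ of index at most $k$ and a homomorphism $\psi\colon H_2\to\Gamma_1$.

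The group $H_1$ is generated by words of length at most $2k+1$ in $S_1$.
Let $h$ be one of them.
Then $h$ is moderate, and so is $\varphi(h)$ by \eqref{eq:almost}.
Apply \eqref{eq:telescope} for the second table to a tame word for $\varphi(h)$.
With $j=1\cdot\varphi(h)$ and $\delta'=\delta'(1,\varphi(h))$ this gives
\[ \delta'f_j' \ = \ \tilde g^{-1}u'\varphi(h) \ = \ (\tilde g^{-1}u'\tilde g)\,u\,h\,f_1'\enspace, \]
where $u'-I$ is negligible.
So $f_1'^{-1}(h^{-1}\delta')f_j'-I$ is negligible, and separation yields $j=1$ and $\delta'=h$.
Thus $\varphi(H_1)\subseteq H_2$ and $\psi\varphi$ is the identity.
By symmetry, $\varphi\colon H_1\to H_2$ is an isomorphism.

By Mostow--Prasad rigidity there is $g\in G$ with $\varphi(h)=ghg^{-1}$ for all $h\in H_1$.
It is a correspondence of degree at most $k$.
Put $Y=\tilde g^{-1}g$ and take $a_j\in H_1$ from Proposition~\ref{prop:rigid}.
By \eqref{eq:almost} we have $Ya_j=u_ja_jY$ with $u_j-I$ negligible.
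Now \eqref{eq:rigid} shows that $Y/\|Y\|$ differs negligibly from $\pm I$.
The extreme singular values of $Y\in G$ are reciprocal, and $Y_{00}>0$.
Hence $Y-I$ is negligible.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $d\geq3$.
There is an algorithm which takes an integer $k$ and polyhedral descriptions of size $(N,L)$ of two hyperbolic $d$-manifolds, and lists each minimal common cover of degree at most $k$ exactly once.
Its running time, and in particular the number of digits it reads, is polynomial in $N+L+k$.
Each cover is returned as a pair of coset tables for subgroups $H_i<\Gamma_i$, the isomorphism $H_1\to H_2$, and an approximation of the isometry $g$ inducing it.
\end{theorem}

\begin{proof}
Compute the candidates and test them.
Every accepted candidate $\tilde g$ yields a correspondence $g$ by Proposition~\ref{prop:sound}.
The cosets $\Gamma_2g\gamma_i$ are distinct by \eqref{eq:sep}, so $H_1=H(g)$.

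If $\tilde g$ is the candidate belonging to a given correspondence, then it is accepted by Proposition~\ref{prop:complete}.
By Corollary~\ref{cor:gap} the resulting $g$ is the given one.
So every minimal common cover of degree at most $k$ is found.

Finally, two accepted candidates $\tilde g$ and $\tilde g'$ give the same double coset if and only if $g'=\delta g\gamma_j$ for some $\delta\in\Gamma_2$ and some state $f_j=\tilde g\gamma_j$.
By Corollary~\ref{cor:gap}, the number $\|\tilde g'^{-1}\delta f_j-I\|$ is less than $\eta$ in this case and more than $2\eta$ otherwise.
So duplicates can be removed in polynomial time.
\end{proof}

\section{Deciding Commensurability}\label{sec:deciding}
\noindent
Lemma~\ref{lem:margulis} tells us which $k$ to use unless both manifolds are arithmetic.
In dimension three we can remove this exception.
Number fields enter only into the analysis, and the algorithm never computes one.

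Let $F$ be a number field of degree $n$ with exactly one complex place, embedded in $\R^{n-2}\times\mathbb{C}=\R^n$.
We write $\Delta$ for its absolute discriminant and $\Nm$ for the absolute norm.

\begin{lemma}\label{lem:box}
There is an absolute constant $C_1>1$ such that every axis-parallel cube of side $t$ meets the fractional ideal $\mathfrak b$, provided that $t^n\geq C_1^n\Delta\Nm\mathfrak b$.
\end{lemma}

\begin{proof}
For $\xi\in\R^n$ put $|\xi|_F=|\xi_1\cdots\xi_{n-2}|\,(\xi_{n-1}^2+\xi_n^2)$ and $\Pi(\xi)=\prod_i(1+|\xi_i|)$, so that $\Pi(\xi)^2\geq|\xi|_F$.
The Euclidean dual of $\mathfrak b$ is its dual for the trace form, with the complex coordinate conjugated and doubled.
Let $D$ be this dual lattice scaled by $t$.
Its nonzero vectors satisfy $|\xi|_F\geq t^n/(\Delta\Nm\mathfrak b)\geq C_1^n$.
So a cube of side $\frac12$ contains at most one point of $D$, and $\sum_{\xi\in D}\Pi(\xi)^{-2}\leq C^n$.

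Choose a smooth function $f\geq0$ supported in $[0,1]$ with integral one.
Then $|\hat f(\omega)|\leq C(1+|\omega|)^{-4}$.
By Poisson summation, $\sum_{\alpha\in\mathfrak b}\prod_if((\alpha_i-z_i)/t)$ is a positive multiple of $1+R$, where
\[ |R| \ \leq \ C^n\sum_{\xi\in D\setminus\{0\}}\Pi(\xi)^{-4} \ \leq \ (C^2/C_1)^n\enspace. \]
For $C_1>C^2$ the sum is positive for every $z\in\R^n$.
\end{proof}

We recall what we need about arithmetic lattices in dimension three; see \cite{Borel} and \cite[Ch.~11]{MR}.
A commensurability class is given by a field $F$ as above and a quaternion algebra $A$ over $F$ which is ramified at all real places.
Let $\mathfrak d$ be the product of its ramified primes.
For an order $\EE\subset A$ let $\Gamma^1_\EE$ and $\Gamma_\EE$ be the images in $\mathrm{PGL}_2(\mathbb C)$ of its group of elements of reduced norm one and of its normalizer.
\begin{enumerate}[label=(\alph*)]
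\item Every orientation preserving lattice in the class is conjugate into some $\Gamma_\EE$, where $\EE$ is an Eichler order of square-free level $\mathfrak n$ in a maximal order $\OO$.
One has $[\Gamma^1_\OO:\Gamma^1_\EE]=\prod_{\mathfrak p\mid\mathfrak n}(\Nm\mathfrak p+1)$.
\item The covolume of $\Gamma^1_\OO$ is $\Delta^{3/2}\zeta_F(2)(4\pi^2)^{1-n}\prod_{\mathfrak p\mid\mathfrak d}(\Nm\mathfrak p-1)$.
\item If the class contains a lattice of covolume at most $V$, where $V\geq2$, then $n\leq C\log V$; see \cite[Lemma~4.3]{CF} and \cite[\S3]{BGLS}.
\item The norm one group of $A$ is dense in its finite adelic points.
The reduced norm identifies $A^\times\backslash\widehat A^\times/\widehat\OO^\times$ with the narrow class group of $F$, where hats denote finite adelic completions \cite[Ch.~28]{Voight}.
\end{enumerate}

\begin{lemma}\label{lem:arith}
There is a constant $C_0$ such that the following holds for arithmetic lattices $\Gamma_1,\Gamma_2<\mathrm{O}^+(3,1)$ of covolume at most $V$, where $V\geq2$.
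\begin{enumerate}
\item If they are commensurable, then some correspondence between them has degree at most $V^{C_0}$.
\item Some element of $\Comm(\Gamma_1)$ has degree greater than $V/v_3$ and at most $V^{C_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two lattices \emph{close} if their intersection has index at most $V^C$ in both.
Up to changing $C$ this relation is transitive, because
\begin{equation}\label{eq:index}
 [\Gamma:\Gamma\cap\Gamma''] \ \leq \ [\Gamma:\Gamma\cap\Gamma']\,[\Gamma':\Gamma'\cap\Gamma'']\enspace.
\end{equation}

Conjugate $\Gamma_1$ so that its orientation preserving subgroup lies in $\Gamma_\EE$ as in (a).
The index is at most $2V/v_3$.
The reduced norm embeds $\Gamma_\EE/\Gamma^1_\EE$ into the group of square classes of $F^\times$ with even valuation outside the $m$ primes dividing $\mathfrak{dn}$.
This group has order at most $2^{n+m}h_F$.
The class number satisfies $h_F\leq2^n\Delta$, since each class contains an ideal of norm at most $\sqrt\Delta$ and at most $\zeta(2)^nX^2$ ideals have norm at most $X$.
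So (a) and (b) give
\[ 2V \ \geq \ C^{-n}\Delta^{1/2}\prod_{\mathfrak p\mid\mathfrak d}\frac{\Nm\mathfrak p-1}{2}\prod_{\mathfrak p\mid\mathfrak n}\frac{\Nm\mathfrak p+1}{2}\enspace. \]
Each factor of the two products is at least $\sqrt{\Nm\mathfrak p}$, with at most $3n$ exceptions of norm at most $5$, and these are at least $\frac13\sqrt{\Nm\mathfrak p}$.
With (c) we obtain $\Delta\,\Nm\mathfrak d\,\Nm\mathfrak n\leq V^C$.
All the indices above are therefore at most $V^C$, and $\Gamma_1$ is close to $\Gamma^1_\OO$.

For (i), a conjugate of $\Gamma_2$ is likewise close to $\Gamma^1_{\OO'}$ for a maximal order $\OO'$ of the same algebra.
Write $\widehat{\OO'}=x\widehat\OO x^{-1}$ with $x\in\widehat A^\times$, and let $\mathfrak b$ be the fractional ideal generated by the reduced norm of $x$.
Lemma~\ref{lem:box}, applied to $\mathfrak b^{-1}$ and a cube $[t,2t]^n$, gives a totally positive $\alpha\in\mathfrak b^{-1}$ for which the integral ideal $\mathfrak a=\alpha\mathfrak b$ has norm at most $C^n\Delta\leq V^C$.
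Choose $y\in\widehat\OO\cap\widehat A^\times$ whose reduced norm generates $\mathfrak a$.
By (d), the order $\OO'$ is conjugate under $A^\times$ to the order $\OO''$ with completion $y\widehat\OO y^{-1}$.
We have $\mathfrak a\OO\subseteq\OO''$ and $\mathfrak a\OO''\subseteq\OO$.
So $\Gamma^1_\OO\cap\Gamma^1_{\OO''}$ contains the principal congruence subgroup of level $\mathfrak a$ of either group, which has index at most $\Nm\mathfrak a^4$.
Hence a conjugate of $\Gamma_2$ is close to $\Gamma_1$.

For (ii), let $t^n=C_1^n\Delta\Nm\mathfrak d$.
Lemma~\ref{lem:box} gives an element of $1+\mathfrak d$ in $[t,2t]^n$.
Its norm is greater than one and at most $V^C$.
So it has a prime factor $\mathfrak p\nmid\mathfrak d$ of norm $\ell\leq V^C$.
By (d), for every $j\geq1$ there is an element of $A$ of norm one which lies in $\OO$ at all other primes, and which moves the vertex $\OO_{\mathfrak p}$ of the Bruhat--Tits tree a distance $2j$.
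Also by (d), the group $\Gamma^1_\OO$ is transitive on the spheres around this vertex.
So the element has degree $(\ell+1)\ell^{2j-1}$ for $\Gamma^1_\OO$.
By \eqref{eq:index} its degree for $\Gamma_1$ differs from this by a factor of at most $V^C$.
Take the least $j$ with $(\ell+1)\ell^{2j-1}>V^{C}\cdot V/v_3$.
\end{proof}

\begin{theorem}\label{thm:comm}
Fix $d\geq3$, and let $M_1$ and $M_2$ be hyperbolic $d$-manifolds with polyhedral descriptions of size $(N,L)$.
The following can be done in time polynomial in $N+L$.
\begin{enumerate}
\item For $d=3$, decide whether $M_1$ and $M_2$ are commensurable, and whether $M_1$ is arithmetic.
\item For $d\geq4$, decide whether $M_1$ and $M_2$ are commensurable, provided that they are not both arithmetic.
\item Decide whether $M_1$ covers $M_2$.
\item If $M_1$ is not arithmetic, compute the double cosets of $\Gamma_1$ in $\Comm(\Gamma_1)$ and the index $[\Comm(\Gamma_1):\Gamma_1]$.
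\end{enumerate}
\end{theorem}

\begin{proof}
Both volumes are at most $V=CN^{d+1}$.
For (i), apply Theorem~\ref{thm:main} with $k=\lceil\max(V/v_3,V^{C_0})\rceil$.
By Lemmas~\ref{lem:margulis} and~\ref{lem:arith}, the manifolds are commensurable if and only if the list for $(M_1,M_2)$ is nonempty.
By the same lemmas, $M_1$ is arithmetic if and only if the list for $(M_1,M_1)$ has an entry of degree greater than $V/v_3$.

For the rest take $k=\lceil V/v_d\rceil$.
Part (ii) follows from Lemma~\ref{lem:margulis}.
A covering $M_1\to M_2$ has at most $k$ sheets and is a correspondence with $H(g)=\Gamma_1$, which gives (iii).
In (iv) the list for $(M_1,M_1)$ exhausts the commensurator, and $\Gamma_1g\Gamma_1$ consists of $[\Gamma_1:H(g)]$ cosets.
\end{proof}

By a recent theorem of Ge \cite{Ge}, every cusped hyperbolic $3$-manifold has a geometric ideal triangulation.
For such triangulations no real numbers have to be supplied.

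\begin{corollary}
Let two orientable cusped hyperbolic $3$-manifolds be given by the gluing tables of geometric ideal triangulations with at most $N$ tetrahedra, together with an integer $L$ such that all dihedral angles are at least $2^{-L}$.
Then the problems \textup{(i)}, \textup{(iii)} and \textup{(iv)} of Theorem~\ref{thm:comm} can be solved in time polynomial in $N+L$.
\end{corollary}

\begin{proof}
By the theorem of Casson and Rivin \cite{Rivin,FG}, the dihedral angles maximize the volume over the polytope of angle structures.
Restrict to angles at least $2^{-L-1}$.
As a function of two of its angles, the volume of a tetrahedron has a negative definite Hessian with determinant one, and there its entries are at most $2^{L+C}$ in absolute value.
So the total volume is strongly concave with modulus at least $2^{-L-C}$.
The ellipsoid method \cite{GLS} therefore finds $p$ digits of the angles in time polynomial in $N+L+p$.
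Placing each tetrahedron at $0,1,\infty,z$ in the upper half-space gives a polyhedral description of size $(8N,CL+C)$.
\end{proof}

\section{Punctured Riemann Surfaces}\label{sec:surfaces}
\noindent
Now let $d=2$.
As in \cite{JLS}, a decorated surface is given by an ideal triangulation with $\lambda$-lengths on its edges.
We assume that these are rational and satisfy the local Delaunay conditions.
Then the triangulation refines the Delaunay decomposition \cite{Penner}, and we call it a \emph{Delaunay triangulation}.

Proposition~\ref{prop:sound} has no analog here, and we replace it by an exact test.
This test is fast because any two Delaunay triangulations of one surface cross few times, however far apart they are in the secondary fan.
The proof is the standard exchange argument for shortest paths.

\begin{lemma}\label{lem:cross}
Let $e$ and $e'$ be edges of Delaunay triangulations of the same punctured Riemann surface $\Riem=\Gamma\backslash\HH^2$, for two arbitrary positive weight vectors.
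Then $e$ and $e'$ cross at most four times.
\end{lemma}

\begin{proof}
A lift of $e$ lies in a Delaunay cell.
This cell has a center in $\HH^2$, and its vertices belong to the decorating horocycles at minimal signed distance from the center \cite{EP}.
Hence the two rays from the center to the ends of the lift project to rays in $\Riem$ all of whose subsegments are shortest paths.
Choose two rays for $e'$ in the same way.
If a translate of the lift of $e'$ crosses the lift of $e$, then their ends are linked, so one of the translated rays meets one of the rays of $e$.
It thus suffices to show, for each of the four pairs $(\varrho,\varrho')$ of rays, that at most one translate of $\varrho'$ meets $\varrho$.

Suppose that $\gamma_1\varrho'$ and $\gamma_2\varrho'$, with $\gamma_1\neq\gamma_2$, meet $\varrho$ in $y_1$ and $y_2$.
Since $\varrho'$ embeds in $\Riem$, we have $y_1\neq y_2$.
Say $y_1$ comes first on $\varrho$.
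The projections of $\varrho$ and $\varrho'$ contain two shortest paths between the images of $y_1$ and $y_2$, and these are not homotopic.
Following the second one and then continuing along $\varrho$ gives a shortest path with a corner, which is impossible.
\end{proof}

\begin{theorem}\label{thm:surfaces}
Let two punctured Riemann surfaces be given by Delaunay triangulations with rational $\lambda$-lengths, of total bit size $N$.
Their minimal common covers of degree at most $k$ can be listed in time polynomial in $N+k$.
Whether they are commensurable can be decided in time polynomial in $N$.
\end{theorem}

\begin{proof}
Represent horocycles by vectors in $\R^2$, up to sign, so that $\lambda$-lengths are absolute values of determinants.
Then all vertices and pairings can be chosen rational, with polynomial bit size.
So $\Gamma_i<\mathrm{PSL}_2(\Q)$, and we have rational polyhedral descriptions of polynomial size.

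The tuples of Proposition~\ref{prop:cand} consist of words in the pairings.
So we can solve \eqref{eq:system} exactly in these rational coordinates.
We keep a tuple if its solution space is spanned by an isometry $g$, which we store as a rational multiple.

Consider the pairs $(\gamma\sigma_i,\delta\tau_j)$ of triangles of the two tilings for which $g\gamma\sigma_i$ and $\delta\tau_j$ have a common interior point.
These are the cells of the overlay of the two tilings.
Call two pairs adjacent if in each component the triangles are equal or share a side.
The resulting graph is connected.
Two pairs lie in the same $H(g)$-orbit if and only if they have the same \emph{label} $(i,j,\delta^{-1}g\gamma)$.

A label determines the labels of the adjacent pairs by exact rational computations.
We look for a first pair by exploring around the base point and around $q$, and then search the labels breadth-first.
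Polynomially many steps take polynomial time, since $\gamma$ and $\delta$ remain words of polynomial length.
If the search closes up, then $H(g)$ has finite covolume, so $g$ is a correspondence.

Conversely, let $g$ have degree at most $k$, and let both triangulations have at most $E$ edges.
They lift to two Delaunay triangulations of $H(g)\backslash\HH^2$, each with at most $kE$ edges.
By Lemma~\ref{lem:cross}, the edges of the first cut those of the second into at most $kE+4k^2E^2$ arcs.
Each arc adds one cell to the overlay, so there are at most $2kE+4k^2E^2$ labels.
We abandon the search if it exceeds this number.

Two correspondences lie in the same double coset if and only if they share a label.
The index $[\Gamma_1:H(g)]$ is the number of classes of labels with $i=1$ under those adjacencies which keep the first triangle fixed.
The other index is found symmetrically.
This proves the first claim.

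An arithmetic group $\Gamma_i<\mathrm{PSL}_2(\Q)$ has integer traces.
Conversely, suppose that the pairings and their pairwise products have integer traces.
By Serre's lemma \cite[I.6.5]{Serre}, the group then fixes a vertex in the tree of $\mathrm{SL}_2(\Q_\ell)$ for every prime $\ell$.
So it preserves a lattice in $\Q^2$ and is conjugate into $\mathrm{PSL}_2(\Z)$.
This test takes polynomial time.
If both groups pass it, they are commensurable.
Otherwise Lemma~\ref{lem:margulis} reduces the second claim to the first.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{sec:concluding}
\noindent
Our algorithms start from a geometric decomposition.
We do not find the hyperbolic structure from an arbitrary topological triangulation, and we do not bound the size of a geometric decomposition in terms of a topological one.
For two arithmetic manifolds of dimension at least four, Theorem~\ref{thm:main} applies for any given $k$, but we have not proved here a bound on the $k$ which is needed.

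The exponents in our bounds grow with $d$, and they are large already for $d=3$.
Most of the cost lies in listing the tuples of Proposition~\ref{prop:cand}.
We have not implemented the method.
\begin{question}
Can the list of candidates be pruned enough to classify the census of closed hyperbolic $3$-manifolds up to commensurability?
\end{question}

Torsion-freeness was used for the multiplicity estimates and for the shape of the thin part.
Coxeter polyhedra would be natural input as well.
\begin{question}
Does Theorem~\ref{thm:main} hold for orbifolds, with the orders of the finite stabilizers written in binary?
\end{question}

For surfaces we used exact arithmetic together with the Delaunay property of the input.
\begin{question}
Is commensurability decidable in polynomial time for punctured Riemann surfaces given by rational $\lambda$-lengths on arbitrary ideal triangulations?
\end{question}

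\end{document}
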